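\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\TTT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{A short proof of the inhomogeneous dimension theorem for planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Badziahin's formula for the Hausdorff
dimension of the set of inhomogeneously approximable points on a
$C^{(2)}$ planar curve. The upper bound comes from one pigeonhole
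argument, which reduces a counting problem at height $Q$ to the same
problem at height $\sqrt Q$. The lower bound is then deduced from the
upper bound. We also shorten the proof of the accompanying divergence
theorem for curves in $\RR^n$.
\end{abstract}

\section{Introduction}

Fix an interval $I\subset\RR$, a $C^{(n)}$ map
$\vf=(f_1,\dots,f_n):I\to\RR^n$ and a function $\lambda:I\to\RR$. By
an \emph{approximation function} we mean a decreasing function
$\psi:(0,\infty)\to(0,\infty)$. We study the set
$$
A_n(\psi,\lambda):=\big\{x\in I:\ \|\va\cdot\vf(x)+\lambda(x)\|<\psi(|\va|)
\text{ for infinitely many }\va\in\ZZ^n\setminus\{0\}\big\}.
$$
Here $|\va|$ is the supremum norm and $\|t\|$ is the distance from $t$
to $\ZZ$. For $\psi(q)=q^{-v}$ we write $A_n(v,\lambda)$.

The homogeneous case $\lambda\equiv0$ originates in Mahler's problem
on the curve $(x,\dots,x^n)$, whose dimension theory was begun by
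A.~Baker and Schmidt \cite{BS}. For planar curves with non-zero
curvature and $v>2$, Schmidt \cite{S2} showed that $A_2(v,0)$ is a null
set, and R.\,C.~Baker \cite{Baker} showed that its dimension is
$3/(v+1)$. Badziahin \cite{Bad} extended this formula to every
$\lambda\in C^{(2)}(I)$. He also proved a divergence theorem for curves
in $\RR^n$, which was carried over to manifolds in \cite{BBV}. The
planar upper bound was later refined to a statement on Hausdorff
measure. For constant $\lambda$ this was done by Huang \cite{H1}, who
applies Huxley's theorem \cite{Hux} on rational points to the dual
curve. For general $\lambda$ it was done by Badziahin, Harrap and
Hussain \cite{BHH}, who combine the methods of \cite{Bad} and
\cite{H1}.

Our purpose is to show that the dimension formula, in its full
generality, has a much simpler proof. We do not treat the refinements
of \cite{H1,BHH}.

\subsection{Main results}

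A point $x\in I$ is \emph{non-degenerate} if the Wronskian
$\det(f_i^{(j)}(x))_{1\le i,j\le n}$ is non-zero, and
\emph{degenerate} otherwise. We write $|X|$, $\HHH^s(X)$ and $\dim X$
for the Lebesgue measure, Hausdorff $s$-measure and Hausdorff dimension
of $X\subset\RR$, and we put
$$
\tau_\psi:=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
$$
Both theorems below are due to Badziahin and are numbered as in
\cite{Bad}. The second is our main object.

\medskip

\noindent\textbf{Lower bounds.} The divergence theorem holds in every
dimension.

\begin{theorem}\label{th1}
Suppose that $\vf\in C^{(n)}(I)$ has no degenerate points, that
$\lambda\in C^{(2)}(I)$ and that $0<s\le1$. If the approximation
function $\psi$ satisfies $\sum_{q\ge1}q^n(\psi(q)/q)^s=\infty$, then
$\HHH^s(A_n(\psi,\lambda))=\HHH^s(I)$.
\end{theorem}

\noindent\textbf{Upper bounds.} In the plane there is a matching upper
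bound for the dimension.

\begin{theorem}\label{th2}
Suppose that $f_1,f_2,\lambda\in C^{(2)}(I)$ and that $\psi$ is an
approximation function with $\tau_\psi\ge2$. If the set of degenerate
points has dimension less than $3/(\tau_\psi+1)$, then
$$
\dim A_2(\psi,\lambda)=\frac{3}{\tau_\psi+1}.
$$
\end{theorem}

The difficulty in Theorem~\ref{th2} is to count the functions
$a_0+\va\cdot\vf+\lambda$ with $|\va|\asymp Q$ that come close to
having a double zero. In \cite{Bad} intervals of length about $1/Q$ are
divided into two classes by the number of such functions they carry.
On a crowded interval the coefficient vectors are shown to be coplanar,
and the resulting planes and lines are counted separately. A further
count, on the dual curve, deals with derivatives of intermediate size.
All of this is replaced here by Lemma~\ref{count}. We subtract
neighbouring solutions and observe that the difference solves the same
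problem, with $\lambda\equiv0$, at height at most $\sqrt Q$. So any
exponent $\theta$ in the count improves to $\theta/2+3/4$. Starting
from a trivial bound we approach $3/2$, which is exactly what the
theorem requires. Beyond basic analysis, the whole proof of
Theorem~\ref{th2} quotes only Minkowski's theorem on successive minima
and the Mass Transference Principle, both for the lower bound.

Several ingredients are borrowed. Splitting by the size of the
derivative is standard in the subject. Subtraction of two solutions is
used to remove $\lambda$ in \cite{Bad} and in \cite{BV2}. A
self-improving bound for rational points near hypersurfaces was found
by Huang \cite{H2}, using Poisson summation, duality and stationary
phase. He remarks that for curves it should give the exponent $3/2$,
and that this exponent is implicit in Schmidt's paper \cite{S1}.
Lemma~\ref{roots} is a streamlined form of the construction in
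\cite[\S2.3]{Bad}. Lower bounds for dimension were derived from
extremality by Dickinson and Dodson \cite{DD}, and mass transference
takes the place of ubiquity in \cite{BLVV}.

Theorem~\ref{th1} is not needed for Theorem~\ref{th2}, but it follows
quickly from the same two lemmas as the planar lower bound. As in
\cite{Bad}, its proof quotes a homogeneous measure estimate, which we
take from \cite{KM}. In place of the theory of ubiquitous systems we
count the gaps of a compact set. A reader interested only in
Theorem~\ref{th2} may omit \S\ref{gaps}.

\section{Lower bounds: Proof of Theorem~\ref{th1}}

\subsection{Reduction to Lebesgue measure}\label{red}

At a non-degenerate point some $f_i'$ is non-zero. Hence the set of
non-degenerate points is a countable union of compact intervals of
positive length, on each of which some $f_i'$ has no zero. On such an
interval we relabel so that $i=1$ and take $f_1$ as the new variable.
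This change of variable is a $C^{(n)}$ diffeomorphism. It preserves
non-degeneracy, null sets, dimension and the property of having
infinite $\HHH^s$-measure. The function $\lambda$ remains $C^{(2)}$ if
$n\ge2$. If $n=1$ it remains $C^{(1)}$, which is all that this section
uses. We therefore work under the assumption that
\begin{equation}\label{norm}
I\text{ is compact},\qquad f_1(x)=x,\qquad
\text{every point of $I$ is non-degenerate}.
\end{equation}
For $a=(a_0,\va)\in\ZZ\times\ZZ^n$ put $F_a:=a_0+\va\cdot\vf$, and let
$$
M:=2+\max_I\big(|f_2'|+\dots+|f_n'|+|\lambda'|\big).
$$
Then $|F_a'+\lambda'|\le M|\va|$ on $I$ whenever $\va\ne0$.

Call $a$ \emph{resonant} if $\va\neq0$ and $F_a+\lambda$ has exactly
one zero $\alpha_a$ in $I$. Each $\va$ occurs in only finitely many
resonant $a$. Given $\psi$ and $0<s\le1$, define the decreasing
function
\begin{equation}\label{rho}
\rho(q):=\left(\frac{\psi(q)}{Mq}\right)^s,
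\end{equation}
and let $\Lambda(\rho)$ be the set of $x\in I$ such that
$|x-\alpha_a|<\rho(|\va|)$ for infinitely many resonant $a$.

\begin{lemma}\label{mtp}
If $|\Lambda(\rho)|=|I|$, then $\HHH^s(A_n(\psi,\lambda))=\HHH^s(I)$.
\end{lemma}

\begin{proof}
The Mass Transference Principle of Beresnevich and Velani \cite{BV1}
gives the following. Let $x_i\in I$ and $r_i\to0$, and suppose that
almost every $x\in I$ satisfies $|x-x_i|<r_i^s$ infinitely often. Then
the set of $x\in I$ satisfying $|x-x_i|<r_i$ infinitely often has
$\HHH^s$-measure equal to $\HHH^s(I)$. We apply this to the points
$\alpha_a$ with radii $\psi(|\va|)/(M|\va|)$. By the Mean Value
Theorem, $|x-\alpha_a|<\psi(|\va|)/(M|\va|)$ implies
$|F_a(x)+\lambda(x)|<\psi(|\va|)$.
\end{proof}

\subsection{Construction of resonant points}

For $Q\ge1$ and $0<\delta\le1$ let
$$
\Phi(Q,\delta):=\big\{x\in I:\ \|\vb\cdot\vf(x)\|<\delta Q^{-n}
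\text{ for some }\vb\in\ZZ^n\text{ with }0<|\vb|<Q\big\}.
$$
Put $C:=(n+1)(M+1)$.

\begin{lemma}\label{roots}
Let $\xi\in I\setminus\Phi(Q,\delta)$ be at distance at least
$Q^{-n-1}$ from the endpoints of $I$. Then there is a resonant $a$ with
$$
Q\le|\va|\le CQ/\delta\qquad\text{and}\qquad|\xi-\alpha_a|\le Q^{-n-1}.
$$
\end{lemma}

\begin{proof}
The vectors $(\delta^{-1}Q^nF_a(\xi),\,a_1/Q,\dots,a_n/Q)$ with
$a\in\ZZ^{n+1}$ form a lattice of covolume $1/\delta$. Since
$\xi\notin\Phi(Q,\delta)$, its successive minima in the supremum norm
are all at least $1$. By Minkowski's theorem their product is at most
$1/\delta$, so each of them is at most $1/\delta$. Thus the lattice
contains a basis of $\RR^{n+1}$ whose vectors have norm at most
$1/\delta$. Rounding coordinates in this basis, we see that every point
of $\RR^{n+1}$ lies within $R:=(n+1)/\delta$ of the lattice.

Apply this to the point
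$(-\delta^{-1}Q^n\lambda(\xi),\,MR,\,0,\dots,0)$. We obtain $a$ with
$$
|F_a(\xi)+\lambda(\xi)|\le RQ^{-n},\qquad |a_1-MRQ|\le RQ,\qquad
|a_i|\le RQ\quad(2\le i\le n).
$$
The bounds for $|\va|$ follow. Moreover, on the whole of $I$,
$$
F_a'+\lambda'\ge(M-1)RQ-(M-2)RQ=RQ.
$$
So $F_a+\lambda$ is strictly increasing and vanishes within $Q^{-n-1}$
of $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{gaps}

Kleinbock and Margulis proved that every non-degenerate interior point
of $I$ has a neighbourhood $U$ such that
$$
|\Phi(Q,\delta)\cap U|\ll\delta^{1/(n^2+n)}
$$
uniformly for $Q\ge1$ and small $\delta>0$. This is
\cite[Proposition~2.3]{KM} with $d=1$, $l=n$,
$\varepsilon=\delta^{1/(n+1)}$ and $e^{t_i}=Q/\varepsilon$. It is
enough to prove the theorem on each of countably many intervals
covering the interior of $I$. So we may assume (\ref{norm}), and also
that $\sup_Q|\Phi(Q,\delta)|\to0$ as $\delta\to0$.

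By hypothesis $\sum q^n\rho(q)=\infty$, and by Lemma~\ref{mtp} we need
only show that $|\Lambda(\rho)|=|I|$. Suppose that this fails. Then
there are a number $T$ and a compact set $E$ in the interior of $I$,
with $|E|>0$, such that
$$
|x-\alpha_a|\ge\rho(|\va|)\qquad
\text{for all $x\in E$ and all resonant $a$ with $|\va|\ge T$.}
$$
Fix $\delta$ such that $|\Phi(Q,\delta)|\le|E|/2$ for all $Q\ge1$. Call
the bounded components of $\RR\setminus E$ \emph{gaps}, and let $m(q)$
be the number of gaps of length at least $\rho(q)$.

Let $q$ be large and put $Q=\delta q/C$. By Lemma~\ref{roots}, each
$\xi\in E\setminus\Phi(Q,\delta)$ lies within $Q^{-n-1}$ of some
$\alpha_a$ with $T\le|\va|\le q$. The component of $\RR\setminus E$
containing $\alpha_a$ has length at least $\rho(q)$, and one of its
endpoints lies between $\xi$ and $\alpha_a$. Allowing for the two
unbounded components, we get
$$
|E|/2\le(2m(q)+2)\cdot2Q^{-n-1}.
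$$
Hence $m(q)\ge cq^{n+1}$ for some $c>0$ and all large $q$. In
particular, the $k$-th longest gap has length at least $\rho(q)$
whenever $c(q-1)^{n+1}<k\le cq^{n+1}$. For large $q$ there are
$\gg q^n$ such $k$. Since $\sum q^n\rho(q)=\infty$, the gaps have
infinite total length. This is impossible, because they are disjoint
subintervals of $I$.\hspace*{\fill}$\boxtimes$

\section{Upper bounds: Proof of Theorem~\ref{th2}}

\subsection{Preliminary notes}

For $n=2$, assumption (\ref{norm}) says that $I$ is compact and
$\vf(x)=(x,f(x))$, where $f''$ is continuous and has no zero. Thus
$$
F_a(x)=a_0+a_1x+a_2f(x)\qquad\text{and}\qquad|f''|\asymp1\text{ on }I.
$$
Both halves of Theorem~\ref{th2} follow from the next statement, which
is proved in \S\ref{cover}.

\begin{prop}\label{upper}
Under assumption (\ref{norm}), $\dim A_2(v,\lambda)\le3/(v+1)$ for
every $v>2$ and every $\lambda\in C^{(2)}(I)$.
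\end{prop}

\noindent\textit{Proof of Theorem~\ref{th2}.} The upper bound is
trivial if $\tau_\psi=2$. Otherwise
$A_2(\psi,\lambda)\subset A_2(v,\lambda)$ for $2<v<\tau_\psi$. We apply
Proposition~\ref{upper} on each of the countably many intervals of
\S\ref{red} and let $v\to\tau_\psi$. The degenerate points are
negligible by hypothesis.

For the lower bound we may suppose that $\tau_\psi<\infty$. The
degenerate points form a set of dimension less than $1$, so we may pass
to a subinterval and assume (\ref{norm}). Fix $0<s<3/(\tau_\psi+1)$,
define $\rho$ by (\ref{rho}), and choose $v>\tau_\psi$ and $\epsilon>0$
with
$$
s(v+1)<3/(1+\epsilon).
$$
By Proposition~\ref{upper}, the homogeneous set $A_2(2+\epsilon,0)$ has
dimension less than $1$ and is therefore null. Let $\xi$ be an interior
point of $I$ outside this set. Then $\|\vb\cdot\vf(\xi)\|\ne0$ for
$\vb\ne0$, since otherwise the multiples of $\vb$ would give infinitely
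many solutions. So there is $c\in(0,1]$ such that
$\|\vb\cdot\vf(\xi)\|\ge c|\vb|^{-2-\epsilon}$ for all $\vb\neq0$.
Hence $\xi\notin\Phi(Q,cQ^{-\epsilon})$ for every $Q\ge1$.

As $v>\tau_\psi$, there are arbitrarily large $q$ with
$\psi(q)\ge q^{-v}$. For such $q$ define $Q$ by
$CQ^{1+\epsilon}/c=q$. Once $q$ is large enough, Lemma~\ref{roots}
gives a resonant $a$ with $Q\le|\va|\le q$ and
$$
|\xi-\alpha_a|\le Q^{-3}=(cq/C)^{-3/(1+\epsilon)}
<M^{-s}q^{-s(v+1)}\le\rho(q)\le\rho(|\va|).
$$
Therefore $\xi\in\Lambda(\rho)$, and so $|\Lambda(\rho)|=|I|$.
Lemma~\ref{mtp} gives $\dim A_2(\psi,\lambda)\ge s$, and we let
$s\to3/(\tau_\psi+1)$.\hspace*{\fill}$\boxtimes$

\subsection{Auxiliary lemmas}

The first lemma is a well-known special case of an estimate of Pyartli.

\begin{lemma}\label{sub}
Let $g\in C^{(2)}(I)$ satisfy $|g''|\ge\mu>0$, and let $\eta>0$. Then
$\{x\in I:|g(x)|\le\eta\}$ is a union of at most two intervals, each of
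length at most $4\sqrt{\eta/\mu}$.
\end{lemma}

\begin{proof}
We can cut $I$ into at most two intervals on which $g$ is monotonic,
and this gives the first claim. If $|g|\le\eta$ on $[x-h,x+h]$, then
$\mu h^2\le|g(x+h)-2g(x)+g(x-h)|\le4\eta$.
\end{proof}

We come to the main step. For $\lambda\in C^{(2)}(I)$ and $K\ge1$, let
$\TTT(\lambda,K)$ be the set of $a\in\ZZ^3$ with $a_2\ne0$ such that
\begin{equation}\label{tang}
|F_a(x)+\lambda(x)|\le\frac K{|a_2|}\quad\text{and}\quad
|F_a'(x)+\lambda'(x)|\le K\qquad\text{for some }x\in I.
\end{equation}

\begin{lemma}\label{count}
For every $\theta>3/2$ and all $\lambda$ and $K$,
\begin{equation}\label{series}
\sum_{a\in\TTT(\lambda,K)}|a_2|^{-\theta}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Call $\theta>3/2$ \emph{admissible} if (\ref{series}) holds for all
$\lambda$ and $K$. Implied constants below may depend on $I$, $f$,
$\lambda$, $K$ and $\theta$. From (\ref{tang}) we get $|a_1|\ll|a_2|$
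and then $|a_0|\ll|a_2|$, so $\theta=4$ is admissible. We show that if
$\theta$ is admissible, then so is every $\theta'>\theta/2+3/4$. The
infimum $\theta_0$ of the admissible exponents then satisfies
$\theta_0\le\theta_0/2+3/4$, so $\theta_0=3/2$ and the lemma follows.

Let $\theta$ be admissible and fix $\lambda$ and $K$. For $Q\ge1$ let
$N(Q)$ be the number of $a\in\TTT(\lambda,K)$ with $Q\le|a_2|<2Q$. Let
$Y$ be the set of points of $I$ of the form $\min I+j/Q$ with
$j\in\ZZ$. For each $a$ being counted, choose $y\in Y$ within $1/Q$ of
a point $x$ satisfying (\ref{tang}). Since $|F_a''+\lambda''|\ll Q$,
Taylor's formula gives
$$
|F_a(y)+\lambda(y)|\le L/Q,\qquad|F_a'(y)+\lambda'(y)|\le L,
$$
where $L\ge1$ does not depend on $a$ or $Q$.

Give $a$ the label $(y,\lfloor a_2/\sqrt Q\rfloor)$, and for each label
that occurs select one triple $a^*$ carrying it. Then $a$ is determined
by its label together with the difference $b=a-a^*$. On subtracting,
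$\lambda$ cancels and we find
\begin{equation}\label{diff}
|b_2|<\sqrt Q,\qquad|F_b(y)|\le2L/Q,\qquad|F_b'(y)|\le2L.
\end{equation}
The second entry of the label takes $O(\sqrt Q)$ values. Therefore
$$
N(Q)\ll\sqrt Q\cdot\#\{(y,b)\in Y\times\ZZ^3\text{ satisfying (\ref{diff})}\}.
$$

If $b_2=0$, then (\ref{diff}) forces $|b_1|\ll1$ and $|b_0|\ll1$, so
there are $O(Q)$ such pairs. If $b_2\ne0$, then (\ref{diff}) shows that
$b\in\TTT(0,2L)$. For a fixed $b$ of this kind, Lemma~\ref{sub}
confines $y$ to two intervals of length $\ll(Q|b_2|)^{-1/2}$. As
$|b_2|\le Q$, these contain $\ll(Q/|b_2|)^{1/2}$ points of $Y$. Hence
\begin{align*}
N(Q)&\ll Q^{3/2}+Q\sum_{\substack{b\in\TTT(0,2L)\\ |b_2|<\sqrt Q}}|b_2|^{-1/2}\\
&\le Q^{3/2}+Q\cdot Q^{(\theta-1/2)/2}\sum_{b\in\TTT(0,2L)}|b_2|^{-\theta}
\ \ll\ Q^{\theta/2+3/4},
\end{align*}
because $\theta$ is admissible. It follows that
$\sum_{t\ge0}2^{-t\theta'}N(2^t)<\infty$ for $\theta'>\theta/2+3/4$,
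and so $\theta'$ is admissible.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}\label{cover}

Fix $s$ with $3/(v+1)<s<1$. For $\va=(a_1,a_2)$ with $H:=|\va|$ large,
put $g(x):=a_1x+a_2f(x)+\lambda(x)$. We shall cover the solutions
$x\in I$ of
\begin{equation}\label{ineq}
\|g(x)\|<H^{-v}
\end{equation}
by intervals, in such a way that the $s$-th powers of their lengths
have a finite sum over all $\va$. Each point of $A_2(v,\lambda)$ lies
in infinitely many of these intervals. Thus every tail of the family
covers $A_2(v,\lambda)$, and $\HHH^s(A_2(v,\lambda))=0$, as required.

Recall that $|g'|\le MH$. For large $H$ there are two possibilities.
\begin{itemize}
\item[(i)] $|a_2|\le H/(2M)$. Then $|a_1|=H$ and
$H/2\le|g'|\le3H/2$ on $I$.
\item[(ii)] $|a_2|>H/(2M)$. Then $|g''|\gg H$ on $I$, and in particular
$g'$ is monotonic.
\end{itemize}

\noindent\textbf{Solutions with $|g'(x)|\ge1$.} Let $D\ge1$ and let
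$J\subset I$ be an interval on which $D\le|g'|\le3D$. Then $g$ is
monotonic on $J$ and $g(J)$ has length $\ll D$. So the solutions of
(\ref{ineq}) in $J$ are covered by $O(D)$ intervals of length at most
$2H^{-v}/D$, which contribute $\ll D^{1-s}H^{-vs}$ to our sum. In
case~(i) we take $J=I$ and $D=H/2$. In case~(ii) we need at most two
intervals $J$ for each $D=1,3,9,\dots$ not exceeding $MH$. Since $s<1$,
the contribution of $\va$ is $\ll H^{1-s(v+1)}$ in both cases. There
are $8H$ vectors $\va$ with $|\va|=H$, so the total is
$$
\ll\sum_{H\ge1}H^{2-s(v+1)}<\infty.
$$

\noindent\textbf{Solutions with $|g'(x)|<1$.} These occur only in
case~(ii). Choose $a_0\in\ZZ$ with $|a_0+g(x)|<H^{-v}$. Since
$H^{-v}\le1/|a_2|$, the triple $a=(a_0,a_1,a_2)$ belongs to
$\TTT(\lambda,1)$. By Lemma~\ref{sub}, all the solutions giving rise to
this triple lie in two intervals of length
$\ll H^{-(v+1)/2}\le|a_2|^{-(v+1)/2}$. The total contribution is
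therefore
$$
\ll\sum_{a\in\TTT(\lambda,1)}|a_2|^{-s(v+1)/2}.
$$
This is finite by Lemma~\ref{count}, because $s(v+1)/2>3/2$.
Proposition~\ref{upper} is proved, and with it
Theorem~\ref{th2}.\hspace*{\fill}$\boxtimes$

\end{document}
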